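\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Rational points of irreducible varieties]{A bound on the number of
rational points of irreducible varieties over finite fields, sharp to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible projective variety over $\F_q$, of dimension $d$ and
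degree $\delta$, whose codimension in its linear span is at least $2$. We prove
that $X$ has at most $\delta(q^d-q^{d-1}+Cq^{d-2})$ rational points, where $C$
is an absolute constant. There is no restriction on the degree, the ambient
dimension or the singularities. The first two terms are optimal in every
dimension and codimension. It follows that, once $q$ exceeds an absolute
constant, Serre's inequality for hypersurfaces holds for all irreducible
varieties.
\end{abstract}

\maketitle

\section*{Introduction}

How many rational points can a variety of dimension $d$ and degree $\delta$
have over $\F_q$? If the variety is geometrically irreducible and $q$ is large
with respect to $\delta$, the answer is close to $q^d$, by the theorems of Lang
and Weil \cite{LW} and of Deligne \cite{Deligne}. For large degrees these
estimates lose their force, and combinatorial arguments take over.

Write $\pi_j=q^j+\cdots+q+1$, with $\pi_j=0$ for $j<0$. Serre \cite{Serre} and
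S{\o}rensen \cite{Sorensen} proved that a hypersurface satisfies
\begin{equation}\label{eq:serre}
|X(\F_q)|\leq \delta q^d+\pi_{d-1}.
\end{equation}
For an equidimensional variety $X\subsetneq\P^n$, Couvreur \cite{Couvreur}
established the inequality
\[
|X(\F_q)|\leq \delta(\pi_d-\pi_{2d-n})+\pi_{2d-n},
\]
which Ghorpade and Lachaud \cite{GL} had conjectured for complete
intersections. In codimension at least $2$, the coefficient of $\delta$ in this
bound begins with $q^d+q^{d-1}$. The extremal examples of \cite{Couvreur} are
unions of linear spaces, so they leave open the problem for irreducible
varieties.

That problem has been studied in two settings. For hypersurfaces without linear
components, Homma and Kim \cite{HKhyp} sharpened \eqref{eq:serre}. For plane
curves, they settled Sziklai's conjecture \cite{Sziklai,HKcurves}, and curves
in larger spaces were treated by Homma \cite{Homma} and by Beelen and
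Montanucci \cite{BM}. In particular, \cite[Theorem 3.2]{Homma} shows that an
irreducible curve other than a line has at most $\delta(q-1+O(1/q))$ points.
Homma also introduced an analogue of Ihara's constant in which the degree
replaces the genus. Beelen, Montanucci and Vicino \cite{BMV} showed that it is
at most $q-1$.

In the present paper we treat irreducible varieties of any dimension and any
codimension at least $2$. We show that $q^d+q^{d-1}$ can be replaced by
\[
q^d-q^{d-1}+O(q^{d-2}),
\]
with an absolute implied constant. Thus irreducibility reverses the sign of the
second term. As a consequence, \eqref{eq:serre} holds for every irreducible
variety over every field outside a fixed finite list.

The proof cuts $X$ by random rational hyperplanes, one component at a time, in
the spirit of the St\"uckrad--Vogel algorithm \cite{SV}. This distributes the
degree of $X$ among its closed points. For curves it is Homma's version, with
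multiplicities, of Serre's double counting. In higher dimension the sections
can have many linear components, and these carry too many points for an
induction to work. We compensate for them in two ways. If many of them pass
through a point, then nonlinear sections have high contact with their tangent
spaces at that point. If almost all sections through a point are linear, we use
instead a global argument, based on Mumford's intersection theory and on the
ramification of the Gauss map along a line.

Finally, we show that the first two terms cannot be improved and that a term of
order $q^{d-2}$ is needed. We do not determine its best coefficient.

\section{Notation and definitions}

\subsection{Varieties and spans}
A \emph{variety} is a reduced closed subscheme of $\P^n$ or $\A^n$ over $\F_q$,
and \emph{irreducible} means irreducible over $\F_q$. Hyperplanes, linear
spaces and linear forms are defined over $\F_q$ unless we say otherwise. The
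degree of an affine variety is that of its projective closure. For an
irreducible projective variety $Y$, let $\langle Y\rangle$ be the smallest
linear space containing $Y$, and put
\[
c(Y)=\dim\langle Y\rangle-\dim Y .
\]
Thus $Y$ is linear if and only if $c(Y)=0$. The projective tangent space at a
smooth point $P$ is denoted by $T_PY$. An irreducible variety with a smooth
rational point is geometrically irreducible.

\subsection{Multiplicities}
Let $Y$ be irreducible of positive dimension, and let $H=\{h=0\}$ be a
hyperplane not containing $Y$. We write $Y\cdot H=\sum_Z i_H(Z)\,Z$ for the
intersection cycle. Multiplicities at a point are extended to cycles by
linearity. We use the following standard facts \cite{Fulton}. The cycle
$Y\cdot H$ has degree $\deg Y$. For a rational point $P$ of $Y\cap H$,
\[
\mult_P(Y\cdot H)\geq\mult_PY,
\]
and $\mult_PY=1$ if and only if $P$ is smooth. At a smooth point,
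$\mult_P(Y\cdot H)$ is the order of $h$ on $Y$. It equals $1$ exactly when
$H\not\supseteq T_PY$, and we then call $H$ \emph{transversal} at $P$.

\subsection{Constants}
We set $t=1/q$. All constants implied by $O(\cdot)$ are absolute. We often use
\[
(1-t)t^e\leq 1/\pi_e\leq t^e .
\]

\subsection{Random hyperplanes}
Let $Y$ be irreducible of dimension $e\geq1$, and let
$s=\dim\langle Y\rangle$. A \emph{random hyperplane for $Y$} is chosen
uniformly among the hyperplanes not containing $Y$. Its equation restricts to a
uniform nonzero form on $\langle Y\rangle$. Hence, for a linear space
$L\subseteq\langle Y\rangle$ of dimension $j$,
\begin{equation}\label{eq:prob}
t^{j+1}(1-t^{s-j})\leq\Pr(H\supseteq L)=\frac{q^{s-j}-1}{q^{s+1}-1}\leq t^{j+1}.
\end{equation}
Let $P$ be a smooth rational point. There are $\pi_{e-1}$ hyperplanes $\tau$ of
$T_PY$ through $P$. For each of them,
\begin{equation}\label{eq:tau}
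\Pr(H\cap T_PY=\tau)\geq t^e(1-t)=\frac{t(1-t^e)}{\pi_{e-1}}.
\end{equation}
So $H$ passes through $P$ transversally with probability at least $t(1-t^e)$.
Finally, for an irreducible $Z\subset Y$ of codimension $1$ we put
$a_Z=\Ex[i_H(Z)]$. Then
\begin{equation}\label{eq:deg}
\sum_Za_Z\deg Z=\deg Y .
\end{equation}

\section{The affine case}

An equidimensional affine variety has at most $\delta q^d$ rational points
\cite{LR}. For irreducible varieties this improves as follows.

\begin{thm}\label{thm:affine}
There is an absolute constant $C$ such that every irreducible nonlinear affine
variety $X$ of dimension $d\geq1$ and degree $\delta$ satisfies
\[
|X(\F_q)|\leq\delta\,(q^d-q^{d-1}+Cq^{d-2}).
\]
\end{thm}

The proof is short and is given in \S\ref{ss:local}.

\section{The projective case}

Our main result gives the same bound when the points at infinity are counted
as well.

\begin{thm}\label{thm:main}
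There is an absolute constant $C$ such that every irreducible projective
variety $X$ of dimension $d\geq1$ and degree $\delta$, with $c(X)\geq2$,
satisfies
\[
|X(\F_q)|\leq\delta\,(q^d-q^{d-1}+Cq^{d-2}).
\]
\end{thm}

\begin{rem}
The hypothesis on $c(X)$ is necessary. For $d\geq2$, the irreducible
hypersurface $x_0^qx_1-x_0x_1^q+x_2^qx_3-x_2x_3^q=0$ of $\P^{d+1}$ has degree
$q+1$ and contains all $\pi_{d+1}>(q+1)q^d$ rational points.
\end{rem}

\begin{cor}\label{cor:serre}
If $q\geq C$, then every irreducible projective variety $X$ over $\F_q$, of
dimension $d\geq1$ and degree $\delta$, satisfies
$|X(\F_q)|\leq\delta q^d+\pi_{d-1}$. Equality requires $c(X)\leq1$.
\end{cor}

\begin{proof}
The case $c(X)=0$ is clear. The case $c(X)=1$ is \eqref{eq:serre} in
$\langle X\rangle$. Otherwise Theorem~\ref{thm:main} gives
$|X(\F_q)|\leq\delta q^d$.
\end{proof}

\section{The proof}

We always have $|X(\F_q)|\leq\delta\pi_d\leq2\delta q^d$; see \cite{GL}, or
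Lemma~\ref{lem:local}(i) below. After enlarging $C$, we may therefore assume
throughout this section that $q$ exceeds a suitable absolute constant.

\subsection{Chains of hyperplane sections}
Let $Y$ be irreducible of dimension $e$. A \emph{chain} from $Y$ is a sequence
\[
\kappa=(Y_e,H_e,Y_{e-1},\ldots,H_{j+1},Y_j),\qquad Y_e=Y,\quad 0\leq j\leq e,
\]
in which $H_m$ is a hyperplane not containing $Y_m$, and $Y_{m-1}$ is a
component of $Y_m\cdot H_m$. It is \emph{complete} if $j=0$. Its \emph{weight}
is
\[
w(\kappa)=\prod_{m=j+1}^{e}\Pr(H_m)\,i_{H_m}(Y_{m-1}),
\]
where $\Pr(H_m)$ refers to a random hyperplane for $Y_m$. Its \emph{mass} is
$w(\kappa)\deg Y_j$. By \eqref{eq:deg}, the mass of a chain is the total mass
of its complete extensions. In particular, the complete chains have total mass
$\deg Y$.

The chain $\kappa$ is \emph{simple at} a rational point $P$ of $Y_j$ if $Y$ is
smooth at $P$ and each cycle $Y_m\cdot H_m$ has multiplicity $1$ at $P$. All
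its varieties are then smooth at $P$. A complete chain is \emph{simple} if it
ends at a rational point and is simple there.

For $P\in Y(\F_q)$, let $\nu_Y(P)$ be the mass of the complete chains ending at
$P$. Then
\begin{equation}\label{eq:nu}
\sum_P\nu_Y(P)\leq\deg Y,\qquad\text{and}\qquad
\nu_Y=\sum_Za_Z\nu_Z\quad\text{if } e\geq1 .
\end{equation}
If $Y$ is linear, then $\nu_Y(P)=1/\pi_e$ by symmetry.

\subsection{Local estimates}\label{ss:local}

\begin{lem}\label{lem:local}
Let $Y$ be irreducible of dimension $e$ and let $P\in Y(\F_q)$.
\begin{enumerate}[(i)]
\item We have $\nu_Y(P)\geq\mult_PY/\pi_e$. In particular,
$\nu_Y(P)\geq2(1-t)t^e$ if $P$ is singular.
\item If $P$ is smooth, the simple complete chains ending at $P$ have mass at
least $t^e\prod_{j=1}^e(1-t^j)$.
\item If $P$ is smooth and $Y$ is not linear, then
$\nu_Y(P)\geq\varepsilon_et^e$, where
\[
\varepsilon_e=(1-2t^2)\prod_{j=2}^e(1-t^j)=1-O(t^2).
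\]
For $e=1$ we even have $\nu_Y(P)\geq(1+t)\varepsilon_1t$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $e$. For (i), note that
$\Pr(P\in H)=\pi_{s-1}/\pi_s\geq\pi_{e-1}/\pi_e$ and that multiplicities do not
drop under section. Part (ii) follows from \eqref{eq:tau}.

For (iii) with $e=1$, we have $s\geq2$, and \eqref{eq:prob} gives
\[
\nu_Y(P)\geq\Pr(P\in H)+\Pr(H\supseteq T_PY)\geq t(1-t^2)+t^2(1-t)
\geq(1+t)\varepsilon_1t .
\]
Let $e\geq2$, and let $\tau$ be a hyperplane of $T_PY$ through $P$. If
$\tau\subset Y$, the chains with $Y_{e-1}=\tau$ contribute at least
$t^e(1-t^2)/\pi_{e-1}$ to $\nu_Y(P)$, by \eqref{eq:prob}. If
$\tau\not\subset Y$, then each $H$ with $H\cap T_PY=\tau$ cuts out a unique
component through $P$. This component is smooth at $P$ with tangent space
$\tau$, so it is not linear. By \eqref{eq:tau} and induction, these hyperplanes
contribute at least $t^e(1-t^e)\varepsilon_{e-1}/\pi_{e-1}$. Now sum over the
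$\pi_{e-1}$ choices of $\tau$.
\end{proof}

Summing (i) gives $\sum_P\mult_PY\leq\pi_e\deg Y$, an inequality which also
appears in \cite{Liu}. Let $N_{\rm sm}(Y)$ and $N_{\rm sing}(Y)$ count the
smooth and the singular rational points. By (i) and (iii), a nonlinear $Y$
satisfies
\begin{equation}\label{eq:nonlinear}
N_{\rm sm}(Y)+\tfrac32N_{\rm sing}(Y)\leq(1+O(t^2))\,q^e\deg Y .
\end{equation}
Parts (i) and (iii) also prove Theorem~\ref{thm:main} for curves, where it is
due to Homma \cite{Homma}.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
For an irreducible projective $Y$, define a function $\nu'_Y$ on its affine
rational points. Put $\nu'_Y=t^j$ if $Y$ is linear of dimension $j$, and
$\nu'_Y=\sum_Za_Z\nu'_Z$ if $Y$ is nonlinear of positive dimension. Then
$\nu'_Y\geq\nu_Y$ and $\sum_P\nu'_Y(P)\leq\deg Y$. Since
$t^j\geq(1+t)/\pi_j$ for $j\geq1$, the induction in Lemma~\ref{lem:local}(iii)
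gives $\nu'_Y(P)\geq(1+t)\varepsilon_et^e$ at the smooth affine points of a
nonlinear $Y$. At singular points the same bound follows from (i). Sum it over
$X(\F_q)$, with $Y$ the closure of $X$.
\end{proof}

\subsection{Linear divisors}
In this subsection $Y$ is nonlinear and geometrically irreducible, of dimension
$e\geq2$. A \emph{linear divisor} of $Y$ is a linear space $\Lambda\subset Y$
of dimension $e-1$ which is not contained in the singular locus. Two distinct
linear divisors are \emph{adjacent} if they meet at a smooth point of $Y$. They
then span the tangent space at that point, and their intersection has dimension
$e-2$.

\begin{lem}\label{lem:contact}
Let $P$ be a smooth rational point lying on $k$ linear divisors. Let $H$ be
transversal at $P$, and let $Z$ be the component of $Y\cdot H$ through $P$. If
$H'$ contains $T_PZ$ but not $Z$, then $\mult_P(Z\cdot H')\geq\max(k,2)$.
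\end{lem}

\begin{proof}
We can write $h'=\alpha h+z$, where $z$ vanishes on $T_PY$. Then $z$ vanishes
on the $k$ linear divisors, so its order at $P$ on $Y$ is at least $\max(k,2)$.
Its order on $Z$ is no smaller, and $h'=z$ on $Z$.
\end{proof}

A chain $(Y,H,Z,H',W)$ is a \emph{collision on} a linear divisor $\Lambda$ if
\[
Z\neq\Lambda\qquad\text{and}\qquad W\subset\Lambda\subseteq H\cap H'.
\]
In that case, two components of $Y\cdot H$ pass through every point of $W$.

\begin{lem}\label{lem:collision}
One can attach to each linear divisor $\Lambda$ a rational number
$r_\Lambda\geq0$ with the following properties.
\begin{enumerate}[(i)]
\item If $H$ contains $\Lambda$ but not $Y$, then
\[
\sum_{\Lambda'\text{ adjacent to }\Lambda}i_H(\Lambda')
\leq i_H(\Lambda)\,r_\Lambda .
\]
\item For any set $\Lc$ of linear divisors, the chains which are collisions on
some member of $\Lc$ have total mass at least
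$t^{2e}(1-t)^2\sum_{\Lambda\in\Lc}r_\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\overline{\F}_q$, cut $Y$ by a general linear space $L$ of codimension
$e-2$; for $e=2$ nothing is cut. Only finitely many varieties occur in chains,
and we take $L$ general with respect to all of them. By Bertini's theorem,
$Y\cap L$ is an integral surface which is smooth wherever $Y$ is. Let $S$ be
its normalisation. There is a unique curve $\ell_\Lambda\subset S$ above the
line $\Lambda\cap L$, and it has degree $1$.

We use Mumford's intersection pairing for Weil divisors on the normal surface
$S$; see \cite{Mumford} and \cite[Examples 7.1.16 and 8.3.11]{Fulton}. It is
bilinear with rational values. For distinct curves it is a sum of nonnegative
local terms, which are themselves bilinear. The global and local numbers are
the usual ones when one divisor is Cartier. Set
\[
r_\Lambda=1-\ell_\Lambda^2 .
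\]
If $\dv_Sh=x\ell_\Lambda+R$ with $x=i_H(\Lambda)\geq1$, then
\begin{equation}\label{eq:residual}
R\cdot\ell_\Lambda=1+x(r_\Lambda-1)\leq xr_\Lambda ,
\end{equation}
with equality for $x=1$. As $Y$ is generically smooth along $\Lambda$, the
forms vanishing to order at least $2$ are a proper subspace of those vanishing
on $\Lambda$. So $x=1$ occurs with probability at least $t^e(1-t)$, and in
particular $r_\Lambda\geq0$. Adjacent divisors give curves which meet at a
smooth point of $S$. Hence \eqref{eq:residual} implies (i).

For (ii), fix $H$ and a component $Z$ of $Y\cdot H$. Let $D_Z$ be the part of
$\dv_Sh$ above $Z\cap L$; it pushes forward to $i_H(Z)[Z\cap L]$. Let
$H'\not\supseteq Z$, and let $\Lc'$ be the set of $\Lambda\in\Lc$ with
$Z\neq\Lambda\subseteq H\cap H'$. By the projection formula,
\[
i_H(Z)\sum_{W\subset\bigcup\Lc'}i_{H'}(W)\deg W
\]
is the sum of the local intersection numbers of $D_Z$ and $\dv_Sh'$ at the
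points above $\bigcup\Lc'$. Here $W$ runs over components of $Z\cdot H'$. Since
$\dv_Sh'\geq\sum_{\Lambda\in\Lc'}\ell_\Lambda$, this sum is at least
$\sum_{\Lambda\in\Lc'}D_Z\cdot\ell_\Lambda$.

If $Z\neq\Lambda$, at most a proportion $t$ of the forms vanishing on $\Lambda$
vanish on $Z$. So a random hyperplane for $Z$ contains $\Lambda$ with
probability at least $t^e(1-t)$. When $i_H(\Lambda)=1$, we have
$\sum_{Z\neq\Lambda}D_Z\cdot\ell_\Lambda=r_\Lambda$. Averaging over $H'$,
summing over $Z$ and averaging over $H$ gives (ii).
\end{proof}

\subsection{Proof for surfaces}\label{ss:surfaces}
Let $d=2$. We may assume that $X$ spans $\P^n$, so that $n\geq4$. By
Lemma~\ref{lem:local}(i), we may also assume that $X$ has a smooth rational
point. Put $N=|X(\F_q)|$. Then $N\leq2\delta q^2$. By \eqref{eq:prob} and
\eqref{eq:deg}, $X$ contains at most $2\delta q^2$ lines.

Let $\Lc$ be the set of linear divisors of $X$. A smooth rational point $P$
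lies on $k_P\leq q+1$ of them. Call $P$ \emph{full} if $k_P\geq q$, and let
$N_{\rm full}$ be the number of full points.

\subsubsection{Lines through full points}

\begin{lem}\label{lem:full}
We have $\sum_{\ell\in\Lc}r_\ell\geq2qN_{\rm full}-O(\delta q^2)$.
\end{lem}

\begin{proof}
Let $f_\ell$ be the number of full points on $\ell$. Call $\ell$ \emph{bad} if
$r_\ell<2f_\ell-8$. Since $\sum_\ell f_\ell\geq qN_{\rm full}$, it suffices to
prove that
\[
B:=\sum_{\ell\text{ bad}}f_\ell\leq3N .
\]
Let $\ell$ be bad. Then $f_\ell\geq5$ and $r_\ell<2(q-1)$. Let
$V_1(\ell)\supset V_2(\ell)$ be the spaces of linear forms vanishing along
$\ell$ to order at least $1$ and at least $2$ on $X$.

\emph{Step 1: $V_2(\ell)$ is nonzero, and its elements have order at least
$q+2$ at the full points of $\ell$.}
Take two full points $P,P'$ of $\ell$. A form vanishing on $T_PX$ and $T_{P'}X$
vanishes on at least $2(q-1)$ lines adjacent to $\ell$. By
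Lemma~\ref{lem:collision}(i), it lies in $V_2(\ell)$. So $V_2(\ell)$ has
codimension at most $2$ in $V_1(\ell)$, whose dimension is $n-1\geq3$.

A nonzero $h\in V_2(\ell)$ vanishes on the tangent plane at each smooth point
of $X$ on $\ell$, and hence on all lines adjacent to $\ell$. Its order $x$
along $\ell$ therefore satisfies $xr_\ell\geq f_\ell(q-1)$. Thus
$x>(q-1)/2\geq3$. At a full point, $h$ has order at least $3+(q-1)$.

\emph{Step 2: a form in $V_1(\ell)\setminus V_2(\ell)$ has order at most $q+1$
at each smooth point $Q$ of $X$ on $\ell$.}
We extend scalars to $\overline{\F}_q$. Write $\dv_Sh=\ell+R_h$. It is enough
to show that $(R_h\cdot\ell)_Q\leq q$. If $y$ is a local equation of $\ell$,
this number is the order at $Q$ of $(h/y)|_\ell$. It depends only on the class
of $h$ in $V_1(\ell)/V_2(\ell)$, and it is zero when $h$ is transversal at $Q$.
So there is nothing to prove if this quotient has dimension $1$.

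Otherwise, a basis $h_0,h_1$ of the quotient defines a nonconstant map
\[
\gamma=(h_1/h_0)|_\ell:\ell\longrightarrow\P^1,
\]
and $(R_h\cdot\ell)_Q$ is either $0$ or the ramification index of $\gamma$ at
$Q$. A general fibre avoids the singular points of $X$, so \eqref{eq:residual}
gives $\deg\gamma\leq r_\ell<2(q-1)$. At a full point, a form outside
$V_2(\ell)$ vanishing on the tangent plane shows that the index is at least
$q-1$.

Write $\deg\gamma=p^jm$, where $p$ is the characteristic and $m$ is the
separable degree. The separable part of $\gamma$ has index greater than $m/2$
at five points at least. The Hurwitz formula gives $5(m-1)/2\leq2m-2$, so
$m=1$. All the indices of $\gamma$ then equal $p^j$. Finally,
$q-1\leq p^j<2(q-1)$ forces $p^j=q$.

\emph{Step 3: counting.}
Suppose that two bad lines $\ell,\ell'$ share a full point. A form in
$V_2(\ell)$ vanishes on $\ell'$, and by Steps 1 and 2 it lies in $V_2(\ell')$.
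By symmetry, $V_2(\ell)=V_2(\ell')$. Choose one nonzero form in each space
which occurs as $V_2(\ell)$ for a bad $\ell$. Let $x_\ell$ be the order along
$\ell$ of the form chosen in $V_2(\ell)$. Lemma~\ref{lem:collision}(i) gives
\[
r_\ell\geq\sum_{\ell'}x_{\ell'}/x_\ell ,
\]
where $\ell'$ runs over the other bad lines sharing a full point with $\ell$.
Let $\beta_P$ be the number of bad lines through a full point $P$, so that
$B=\sum\beta_P$. Since $u+1/u\geq2$ for $u>0$,
\[
\sum_P\beta_P(\beta_P-1)\leq\sum_{\ell\text{ bad}}r_\ell\leq2B .
\]
Hence $B^2/N\leq\sum\beta_P^2\leq3B$, as required.
\end{proof}

Let $\Omega$ be the set of complete chains which are collisions on some member
of $\Lc$. By Lemmas~\ref{lem:collision}(ii) and~\ref{lem:full}, its mass
$\omega$ satisfies
\begin{equation}\label{eq:omega}
\omega\geq2t^3N_{\rm full}-O(t^2\delta).
\end{equation}

\subsubsection{The chains outside $\Omega$}
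We bound from below the mass of the chains $(X,H,Z,H',P)$ outside $\Omega$
which end at a given rational point $P$.

Suppose that $P$ is smooth. A chain with $H$ transversal at $P$ is not in
$\Omega$. The simple chains contribute at least $t^2(1-t)(1-t^2)$. There are
also the chains for which $\tau=H\cap T_PX$ is one of the $q+1-k_P$ lines not
on $X$, and $H'\supseteq\tau$. By \eqref{eq:prob}, \eqref{eq:tau} and
Lemma~\ref{lem:contact}, they contribute at least
\[
t^4(1-t)^2\,(q+1-k_P)\max(k_P,2).
\]
If $P$ is not full, the product of the last two factors is at least $2(q-1)$.
The total is therefore at least $t^2(1+t-O(t^2))$ if $P$ is not full, and at
least $t^2(1-t-O(t^2))$ if it is.

Suppose now that $P$ is singular. Call it \emph{crowded} if it lies on more
than $q^2/4$ lines of $X$, and let $N_{\rm cr}$ count the crowded points.
Assume first that $P$ is not crowded. Given $H\ni P$, let $\rho_H$ be the
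number of lines of $X$ through $P$ which lie in $H$. Its conditional mean is at
most $q/4$. Let $Z$ be a component of $X\cdot H$ through $P$. A random
hyperplane for $Z$ contains $P$ and none of these $\rho_H$ lines with
probability at least $t-t^2-\rho_Ht^2$. The resulting chains are not in
$\Omega$. Since $\mult_P(X\cdot H)\geq2$, their total mass is at least
\[
t(1-t)\cdot2t\left(\tfrac34-t\right)\geq t^2(1+t).
\]
If $P$ is crowded, we simply note that the lines through it give
\[
\nu_X(P)\geq\frac{q^2}{4}\cdot\frac{t^2(1-t^3)}{q+1}\geq\frac t8 .
\]

\subsubsection{End of the proof for surfaces}
Let $A$ be the mass of the chains outside $\Omega$ which end at rational points
that are not crowded. We have shown that
\[
A\geq t^2(1+t)(N-N_{\rm cr})-2t^3N_{\rm full}-O(t^2\delta).
\]
Moreover $\delta\geq A+\omega$ and $\delta\geq A+tN_{\rm cr}/8$. Combine these
two inequalities with weights $1-16t$ and $16t$. Using \eqref{eq:omega} and
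$N_{\rm full}\leq2\delta q^2$, we get
\[
\delta\geq A+(1-16t)\omega+2t^2N_{\rm cr}\geq t^2(1+t)N-O(t^2\delta).
\]
Hence $N\leq\delta q^2(1-t+O(t^2))$. This is Theorem~\ref{thm:main} for $d=2$.

\subsection{Proof in the general case}
Let $d\geq3$ and $N=|X(\F_q)|$. We may assume that $Nt^d\geq(1-t)\delta$. Let
$\eta$ be the mass of the complete chains from $X$ which are not simple. By
Lemma~\ref{lem:local},
\[
(1-2t)t^dN_{\rm sm}(X)\leq\delta-\eta,\qquad
2(1-t)t^dN_{\rm sing}(X)\leq\eta .
\]
Thus $(1-2t)(1-t)\delta\leq\delta-\eta/2$, and so
\begin{equation}\label{eq:eta}
\eta\leq6t\delta .
\end{equation}

\subsubsection{Stopping the chains}
The invariant $c$ does not increase along a chain. Call a chain from $X$
\emph{active} if its last variety $Y$ has dimension $e\geq3$ and $c(Y)\geq2$.
Below, $Y$ and $e$ always have this meaning. An \emph{exit} is a pair
$(\kappa,Z)$, where $\kappa$ is active, $Z\subset Y$ has $a_Z>0$, and either
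$\dim Z=2$ or $c(Z)\leq1$. Its mass is
\[
m(\kappa,Z)=w(\kappa)\,a_Z\deg Z .
\]
Every complete chain passes through exactly one exit, so these masses add up to
$\delta$.

We now share out the rational points among the exits. The \emph{share} of a
step $(Y,H,Z)$ at $P\in Z(\F_q)$ is $0$ if $Y$ is smooth at $P$ and
$H\supseteq T_PY$. In all other cases it is $\mult_PZ/\mult_P(Y\cdot H)$. Let
$\sigma(\kappa,P)\leq1$ be the product of the shares of the steps of $\kappa$.
Let $b_Z(P)$ be the mean, over $H$, of $i_H(Z)$ times the share of $(Y,H,Z)$.
The \emph{load} of an exit is
\[
\lambda(\kappa,Z)=w(\kappa)\,t^{e-1}\sum_{P\in Z(\F_q)}\sigma(\kappa,P)\,b_Z(P).
\]
For $P\in Y(\F_q)$, the sum $\sum_{Z\ni P}b_Z(P)$ is $\Pr(P\in H)$ if $P$ is
singular. If $P$ is smooth, it is the probability that $H$ passes through $P$
transversally. In both cases it is at least $t(1-t^e)$. Descending on $e$ gives
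\begin{equation}\label{eq:load}
\sum_{\text{exits}}\lambda\geq Nt^d\prod_{e=3}^d(1-t^e)\geq(1-2t^3)Nt^d .
\end{equation}

\subsubsection{Comparing loads and masses}
We always have $b_Z(P)\leq a_Z$. If $P$ is smooth on $Z$ and singular on $Y$,
then $b_Z(P)\leq a_Z/2$. If $P$ is smooth on both, then
\begin{equation}\label{eq:theta}
b_Z(P)\leq\frac{1-t}{1-t^j}\,\Pr(H\supseteq Z),\qquad j=c(Y)-c(Z)+1 .
\end{equation}
Indeed, only transversal hyperplanes contribute in that case, each with
multiplicity and share $1$. The forms on $\langle Y\rangle$ vanishing on $Z$
make up a space of dimension $j$. Those which also vanish on $T_PY$ have
codimension at most $1$ in it.

We claim that
\begin{equation}\label{eq:good}
\lambda\leq(1-t+O(t^2))\,m
\end{equation}
in each of the following cases.
\begin{enumerate}[(a)]
\item \emph{$Z$ is a surface with $c(Z)\geq2$.} Use $b_Z\leq a_Z$ and
\S\ref{ss:surfaces}.
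\item \emph{$c(Z)=1$.} Then $j\geq2$, so $b_Z\leq a_Z/(1+t)$ at all smooth
points of $Z$. Apply \eqref{eq:nonlinear}.
\item \emph{$Z$ is linear, and at least a tenth of its rational points are
singular on $Y$.} Then $\lambda\leq\frac{19}{20}m/(1-t)$.
\item \emph{$Z$ is linear, and contains a smooth rational point $P$ of $Y$ such
that $i_H(Z)\geq2$ for every $H\supseteq T_PY$ not containing $Y$.} Here
$j\geq3$, and
\[
a_Z\geq\Pr(H\supseteq Z)+\Pr(H\supseteq T_PY)\geq(1+t-t^3)\Pr(H\supseteq Z).
\]
So $b_Z\leq(1-2t+O(t^2))a_Z$ at every rational point of $Z$. Now use
$t^{e-1}\pi_{e-1}\leq1/(1-t)$.
\end{enumerate}
Call the remaining exits \emph{critical}. For them, $Z$ is a linear divisor and
$j\geq3$. Hence \eqref{eq:theta} gives $\lambda\leq m/(1-t^3)$, and therefore
$\lambda\leq(1-t+O(t^3))m+t\lambda$. Summing over all exits and using
\eqref{eq:load} and \eqref{eq:good}, we obtain
\[
(1-2t^3)Nt^d\leq(1-t+O(t^2))\,\delta+t\sum_{\text{critical}}\lambda .
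\]
In view of \eqref{eq:eta}, the next lemma completes the proof of
Theorem~\ref{thm:main}.

\subsubsection{Critical exits}

\begin{lem}
The total load of the critical exits is $O(\eta)$.
\end{lem}

\begin{proof}
This load is a sum over triples $(\kappa,\Lambda,P)$, where $(\kappa,\Lambda)$
is a critical exit and $P\in\Lambda(\F_q)$.

If $\kappa$ is not simple at $P$, the term is at most
$w(\kappa)a_\Lambda t^{e-1}\leq2w(\kappa)a_\Lambda/\pi_{e-1}$. This is twice
the mass of the complete chains which pass through the exit and end at $P$.
None of them is simple, so these terms add up to at most $2\eta$.

If $\kappa$ is simple at $P$, then $Y$ is smooth at $P$ and
$b_\Lambda(P)\leq t^e$. The term is then at most $w(\kappa)t^{2e-1}$. Let $k$
be the number of linear divisors of $Y$ through $P$. Call a smooth rational
point of $Y$ \emph{poor} if $k\leq\pi_{e-1}/2$, and \emph{rich} otherwise.

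\emph{Poor points.}
For given $\kappa$ and $P$, the terms add up to at most $kw(\kappa)t^{2e-1}$.
Extend $\kappa$ by a hyperplane $H$ transversal at $P$ with
$H\cap T_PY\not\subset Y$. By \eqref{eq:tau}, this has probability at least
$t(1-t)/2$. The component $Z$ through $P$ is not linear, so a random hyperplane
for $Z$ contains $T_PZ$ with probability at least $t^e(1-t)$. By
Lemmas~\ref{lem:contact} and~\ref{lem:local}(i), the complete chains which
continue in this way and end at $P$ have mass at least
\[
w(\kappa)\cdot\frac{t(1-t)}2\cdot t^e(1-t)\cdot\frac{k}{\pi_{e-2}}
\geq\frac{(1-t)^3}{2}\,k\,w(\kappa)\,t^{2e-1}.
\]
These chains are not simple. Each one determines $P$, which is its endpoint. It
also determines $\kappa$, because $H_{e-1}$ is its first hyperplane which is
not transversal at $P$. So the poor points contribute $O(\eta)$.

\emph{Rich points.}
Let $(\kappa,\Lambda)$ be critical, and let $\varphi$ be the number of rich
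points on $\Lambda$. We claim that
\begin{equation}\label{eq:rich}
r_\Lambda\geq\varphi q/8 .
\end{equation}
A rich point $P\in\Lambda$ lies on at least $(\pi_{e-1}-1)/2\geq q^2/2$ other
linear divisors $\Lambda'$, all contained in $T_PY$. At most $q$ of them meet
$\Lambda$ in a given hyperplane of $\Lambda$. So we can choose
$u=\lceil q/2\rceil$ distinct hyperplanes of the form $\Lambda\cap\Lambda'$.
Together they contain at least
\[
u\pi_{e-2}-\binom u2\pi_{e-3}\geq\tfrac34u\pi_{e-2}\geq\tfrac13\pi_{e-1}
\]
rational points. At any of these points which is smooth on $Y$, the tangent
space is spanned by $\Lambda$ and $\Lambda'$, so it equals $T_PY$. Since (c)
fails, $T_PY$ is the tangent space at a proportion at least
$\frac13-\frac1{10}>\frac15$ of the rational points of $\Lambda$.

Thus at most four tangent spaces occur at the rich points of $\Lambda$. If
$\varphi>0$, one of them, say $T$, occurs at $\varphi/4$ rich points or more.
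Each $\Lambda'\neq\Lambda$ contains at most $\pi_{e-2}$ rational points of
$\Lambda$. So the number of linear divisors in $T$ adjacent to $\Lambda$ is at
least
\[
\frac{\varphi}{4}\cdot\frac{\pi_{e-1}-1}{2\pi_{e-2}}=\frac{\varphi q}{8}.
\]
Since (d) fails, some $H\supseteq T$ has $i_H(\Lambda)=1$. Now
Lemma~\ref{lem:collision}(i) gives \eqref{eq:rich}.

Fix an active $\kappa$ which is simple at some point. By \eqref{eq:rich}, its
rich terms add up to at most $8w(\kappa)t^{2e}\sum_\Lambda r_\Lambda$. By
Lemma~\ref{lem:collision}(ii), this is at most $8(1-t)^{-2}$ times the mass of
the complete chains which continue $\kappa$ by a collision. In such a chain,
$Y_e\cdot H_e$ has multiplicity at least $2$ at every point of $Y_{e-2}$. So
the chain is not simple, and its truncations ending in dimension at most $e-2$
are simple at no point. A complete chain therefore arises from at most two of
the chains $\kappa$ under consideration. The rich points also contribute
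$O(\eta)$.
\end{proof}

\section{How sharp are these bounds?}

In this section $q$ is arbitrary.

\subsection{The first two terms are optimal}
The following curves come from the Carlitz--Hayes theory of cyclotomic function
fields \cite{Hayes}, a classical source of curves with many points. What
matters here is their degree.

\begin{prop}
For all $d,c\geq1$ there is a geometrically irreducible variety
$X\subset\P^{d+c}$ of dimension $d$ and degree $\delta=\pi_c$, with $c(X)=c$,
which has more than $\delta(q^d-q^{d-1})$ affine rational points.
\end{prop}

\begin{proof}
Put $m=c+1$ and $y_0=1$. The equations
\[
y_i^q-y_i=xy_{i-1}\qquad(1\leq i\leq m)
\]
define a finite \'etale cover of the affine $x$-line, of degree $q^m$. If $v$
is a valuation with $v(x)=-1$, then $v(y_i)=-(t+\cdots+t^i)$. So the cover is
totally ramified at infinity, and hence geometrically irreducible. Since
$x=y_1^q-y_1$, the functions $y_1,\ldots,y_m$ embed it in $\A^m$. The degree of
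the image is the order of the pole of $y_m$, namely
$q^m(t+\cdots+t^m)=\pi_c$. The fibre $x=0$ is all of $\A^m(\F_q)$, which has
$(q-1)\pi_c+1$ points. Take for $X$ the closure of the product of this curve
with $\A^{d-1}$.
\end{proof}

The bound is also sharp for all large degrees. Let $M_q(d,\delta)$ be the
largest number of rational points on a geometrically irreducible variety of
dimension $d$ and degree at most $\delta$, in any projective space.

\begin{cor}\label{cor:asymptotic}
For all $q$ and all $d\geq1$,
\[
q^d-q^{d-1}\leq\liminf_{\delta\to\infty}\frac{M_q(d,\delta)}{\delta}
\leq\limsup_{\delta\to\infty}\frac{M_q(d,\delta)}{\delta}
\leq q^d-q^{d-1}+Cq^{d-2}.
\]
\end{cor}

\begin{proof}
A variety with $c\leq1$ has at most $\pi_{d+1}$ points. So the upper bound
follows from Theorem~\ref{thm:main}. Taking cylinders reduces the lower bound
to the case of affine curves.

We recall some facts on the Carlitz module \cite{Hayes},
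\cite[Chapter 12]{Rosen}. Let $A=\F_q[\theta]$, let $G\in A$ be monic,
nonconstant and prime to $\theta$, and put $\Phi(G)=|(A/G)^\times|$. The
$\theta G$-torsion generates an extension of $\F_q(\theta)$ with group
$(A/\theta G)^\times$ and constant field $\F_q$. The subfield $K$ fixed by
$\F_q^\times$ has group $(A/G)^\times$, and $\infty$ splits completely in $K$.
Torsion points are integral over $A$. For each nonconstant $G'$, the least
valuation of a $G'$-torsion point at a place above $\infty$ is $-1/(q-1)$.

Let $E\simeq A/G$ be the $G$-torsion, and let $\mu^{q-1}=-\theta$. The
functions $z/\mu$ with $z\in E$ form an $\F_q$-vector space in $K$. Their poles
lie above $\theta=0$, and are bounded by a divisor of degree at most
$\Phi(G)/(q-1)$. Evaluation at a place above $\infty$ is a linear form on $E$
which kills no nonzero submodule, so it generates the dual module. Its
$\Phi(G)$ translates under $(A/G)^\times$ are therefore distinct. These
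functions thus define an affine curve of degree at most $\Phi(G)/(q-1)$ with at
least $\Phi(G)$ rational points.

It remains to see that the ratio of consecutive values of $\Phi$ tends to $1$.
Choose distinct primes $P_1,\ldots,P_J$ of large degree with
$\prod_i(1-t^{\deg P_i})<t$. This is possible because the product over all
primes is zero. Then take $G=(\theta-1)^aP_1\cdots P_j$, with $a\geq1$ and
$0\leq j\leq J$.
\end{proof}

\subsection{The third term cannot be dropped}

\begin{exmp}
Let $q\geq3$, and choose distinct $\alpha_1,\alpha_2,\alpha_3\in\F_q$. Put
$g_i=x_i^qy_i-x_iy_i^q$, and define $X\subset\P^5$ by
\[
g_1+g_2+g_3=\alpha_1g_1+\alpha_2g_2+\alpha_3g_3=0 .
\]
By the Jacobian criterion, this complete intersection is smooth outside three
lines. It is normal and connected, hence geometrically irreducible. It has
degree $\delta=(q+1)^2$ and contains every rational point of $\P^5$. So
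$c(X)=2$ and
\[
\frac{|X(\F_q)|}{\delta}=q^3-q^2+2q-2+\frac3{q+1}.
\]
Cones over $X$ show that, for each $d\geq3$, the constant in
Theorem~\ref{thm:main} is at least $2$.
\end{exmp}

\subsection{Open questions}
The degree in this example is bounded in terms of $q$. For unbounded degrees we
know nothing better than the cylinders above.

\begin{question}
Is the lower bound of Corollary~\ref{cor:asymptotic} the exact limit for
$d\geq2$?
\end{question}

\begin{question}
Does Corollary~\ref{cor:serre} hold over every finite field?
\end{question}

\section*{Conclusion}

Theorem~\ref{thm:main} determines, up to $O(q^{d-2})$, the largest ratio of the
number of rational points to the degree for irreducible varieties of any
dimension $d$ and any codimension at least $2$. This ratio begins with
$q^d-q^{d-1}$, against $q^d+q^{d-1}$ for disjoint unions of linear spaces. We
have not computed the constant $C$, and the two questions above remain open.

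\end{document}
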